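\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}

\title{Trace zero matrices over rings of dimension two}
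\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $3\times 3$ matrices of trace zero over $\ZZ[y]$ and over $\QQ[x,y]$ that are not commutators. This gives a negative answer to the two-variable case of a problem going back to Lissner. We also show that a noetherian ring of dimension at least three has such matrices of every size $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the question of whether every square matrix of trace zero over a commutative ring $R$ has the form $[X,Y]=XY-YX$. This is known to be true when $R$ is $\ZZ$ or a polynomial ring in one variable over a field, and false for polynomial rings in three variables. Our main result concerns the rings in between.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $R$ be $\ZZ[y]$, or let $R$ be a ring of dimension at least two that is finitely generated over $\ZZ[1/6]$ or over an infinite finitely generated field. Then some $3\times3$ matrix of trace zero over $R$ is not a commutator.
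\end{theoremA}

In particular, this applies to $k[x,y]$ when $k$ is a global field or a finite field of characteristic at least $5$. Over $\QQ[x,y]$ an example can be written down: with $t_j=x^2/(y-jx)$, it is
\begin{equation}\label{eq:example}
\prod_{j=1}^{13}(y-jx)^2\left(\diag(1,1,-2)+\sum_{j=1}^{13}
\begin{pmatrix}0&5^{1+j}t_j&5^{1+4j}t_j^2\\ 5^{-j}t_j^2&0&5^{3j}t_j\\ 5^{-4j}t_j&5^{1-3j}t_j^2&0\end{pmatrix}\right).
\end{equation}

We outline the argument for this matrix. It is assembled from thirteen quadratic matrix polynomials $Q_j(t)$, all with constant term $H=\diag(1,1,-2)$. Suppose that it equals $[X,Y]$. Then the bivector $X\wedge Y$, formed modulo scalar matrices, vanishes to order at most $26$ at the origin. On the other hand, certain quadratic and cubic forms attached to $Q_j$ have no rational zeros, and so each direction $y=jx$ contributes at least $2$ to the order of vanishing. We are therefore in a case of equality. From this we obtain one pair of rational matrices with $[X_0,Y_0]=H$ such that, for every $j$, the equation
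\[[X_0+tX_1,\,Y_0+tY_1]=Q_j(t)\]
has a rational solution $(X_1,Y_1)$. Finally, a $5$-adic calculation shows that a given pair $(X_0,Y_0)$ can do this for at most twelve values of $j$.

The first step is carried out, over any complete discrete valuation ring, in Section~\ref{sec:series}, and the second in Section~\ref{sec:valued}. For $\ZZ[y]$ the second step is needed over a finite field, which has no nontrivial valuation. In Section~\ref{sec:finite} we get around this by specialising from a function field.

In higher dimensions a much simpler argument works for matrices of all sizes.

\begin{theoremB}[Theorem~\ref{thm:three}]
Let $R$ be a noetherian ring of dimension at least three and let $n\geq2$. Then some $n\times n$ matrix of trace zero over $R$ is not a commutator.
\end{theoremB}

That trace zero matrices are commutators was proved over fields by Shoda \cite{Sho} and Albert--Muckenhoupt \cite{AM}, over $\ZZ$ by Laffey--Reams \cite{LR}, and over principal ideal domains by Stasinski \cite{Sta}. Lissner \cite{Lis} took up the question for polynomial rings and found counterexamples in three or more variables. Further counterexamples, including some over singular rings of dimension one, are in \cite{RR,Mes,Suw}. Over polynomial rings, the constructions of \cite{Lis,Mes,Suw} need the number of variables to grow with $n$. Theorem~B removes this restriction, by the same kind of argument with orders of vanishing.

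Over $k[x,y]$ and $\ZZ[y]$, every $2\times2$ matrix of trace zero \emph{is} a commutator (see \cite{Lis,Tow}), and to our knowledge the question for larger matrices has remained open. Combining Theorem~A with \cite{LR,Sta}, we see that all trace zero matrices over $\ZZ[x_1,\dots,x_m]$ are commutators exactly when $m=0$, and over $\QQ[x_1,\dots,x_m]$ exactly when $m\leq 1$. Our obstruction is arithmetic, and we do not decide what happens over $\RR[x,y]$ or $\CC[x,y]$. In dimension two we also leave open the sizes $n\geq4$ and the finite ground fields of characteristic $2$ and $3$.

The trace identities with which we begin are those used in \cite{LR,Sta}. The device of ruling out sections of a family by degenerating the base to a reducible curve is in the spirit of \cite{GHMS}, and the use of a ramified twist in Section~\ref{sec:valued} is a form of the fixed point method of \cite{RY}.

\subsection{Notation}

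Rings are commutative. We write $\gf(R)=M_3(R)/R\cdot 1$ and
\[\beta:\textstyle\bigwedge^2\gf(R)\to M_3(R),\qquad X\wedge Y\mapsto[X,Y].\]
Over a field, a nonzero decomposable bivector $\omega$ determines a \emph{plane} in $\gf$, namely $\{Z: Z\wedge\omega=0\}$. A $3\times3$ matrix over a field is \emph{regular} if its minimal polynomial has degree three. One that is neither regular nor scalar is the sum of a scalar and a matrix of rank one, both defined over the same field.

Indices of $3\times 3$ matrices are taken modulo $3$, and $E_{ab}$ are the matrix units. For a triple $a=(a_1,a_2,a_3)$ put
\[e(a)=\sum_i a_iE_{i,i+1},\qquad f(a)=\sum_i a_iE_{i+1,i},\qquad C=e(1,1,1).\]
Let $T$ be the diagonal torus of $PGL_3$, acting by conjugation, and let $\alpha_i$ be its character on $E_{i,i+1}$.

\section{Commutators over power series rings}\label{sec:series}

\subsection{Isotropic planes}

Let $A$ be a $3\times3$ matrix of trace zero. We say that a matrix $Z$ is \emph{$A$-isotropic} if
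\[\tr(ZA)=\tr(Z^2A)=0.\]
This depends only on the image of $Z$ in $\gf$. If $A=[X,Y]$ then, by cyclicity of the trace, every linear combination of $X$ and $Y$ is $A$-isotropic.

We say that $\omega\in\bigwedge^2\gf(R)$ is $A$-isotropic if it satisfies the Pl\"ucker relations and its contraction with a covector with indeterminate coordinates is $A$-isotropic. Thus $X\wedge Y$ is $[X,Y]$-isotropic. Over a field, a nonzero $\omega$ is $A$-isotropic exactly when it is decomposable and its plane consists of $A$-isotropic elements. The conditions are polynomial equations over $\ZZ$ that are homogeneous in $\omega$ and in $A$ separately. Over a domain, they therefore survive if we rescale $\omega$ and $A$ independently and then reduce modulo an ideal. We will use this repeatedly.

\begin{lemma}\label{lem:split}
Let $k$ be a field and let $\omega\in\bigwedge^2\gf(k[t])$ be nonzero, of degree at most two, and decomposable over $k(t)$. Suppose that its plane contains no nonzero element of $\gf(k)$. Then
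\[\omega=(X_0+tX_1)\wedge(Y_0+tY_1)\]
with $X_i,Y_i\in\gf(k)$ and with $X_0\wedge Y_0$ and $X_1\wedge Y_1$ nonzero. The two factors are a $k$-basis of the space of polynomial vectors of degree at most one in the plane.
\end{lemma}

\begin{proof}
The plane defines a subbundle of the trivial bundle on $\PP^1_k$, isomorphic to $\Oc(-d_1)\oplus\Oc(-d_2)$ with $d_i\geq 0$ and $d_1+d_2\leq\deg\omega$. By hypothesis it has no nonzero global section. So $d_1=d_2=1$ and $\omega$ has no zero on $\PP^1$, and the assertions follow.
\end{proof}

\begin{definition}
A \emph{quadratic} over a field $k$ is a polynomial $Q(t)=H+tA_1+t^2A_2$ whose coefficients are matrices of trace zero in $M_3(k)$. It is \emph{anisotropic} if no nonscalar element of $M_3(k)$ is isotropic for all three coefficients. A pair $(X_0,Y_0)$ \emph{extends along $Q$ over $k$} if there are $X_1,Y_1\in M_3(k)$ with
\[[X_0+tX_1,Y_0+tY_1]=Q(t).\]
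\end{definition}

\begin{definition}\label{def:obstructed}
A field $k$ is \emph{obstructed} if there are a nonzero $H\in M_3(k)$, finite separable extensions $k_1,\dots,k_r$ of $k$ with $r\geq1$, and anisotropic quadratics $Q_j$ over $k_j$ with $Q_j(0)=H$, having the following property: whenever $X_0,Y_0\in M_3(k)$ and $[X_0,Y_0]=H$, there is a $j$ such that $(X_0,Y_0)$ does not extend along $Q_j$ over $k_j$.
\end{definition}

\subsection{Degrees on discs}

Let $\Oc$ be a complete discrete valuation ring with uniformiser $\varpi$ and residue field $k$. The \emph{reduction} of a nonzero vector of power series over $\Oc$ is obtained by dividing it by the largest possible power of $\varpi$ and then reducing modulo $\varpi$.

\begin{lemma}\label{lem:discs}
Let $P$ be a vector with entries in $\Oc[[y]]$ that is nonzero modulo $\varpi$, and let $\ell y^\delta$ be the lowest term of $P \bmod\varpi$. Let $m\geq1$, and let $c_1,\dots,c_M\in\varpi\Oc$ be distinct modulo $\varpi^m$. Let $P_i$ be the reduction of $P(c_i+\varpi^mz)$. Then the $P_i$ are polynomial vectors and
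\[\sum_i\deg P_i\leq\delta.\]
If equality holds, then the leading coefficient of each $P_i$ is a multiple of $\ell$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$ then $M=1$. The coefficient of $z^j$ in $P(c_1+\varpi z)$ is divisible by $\varpi^j$, and that of $z^\delta$ is $\varpi^\delta$ times a lift of $\ell$. Both claims follow.

Suppose that $m>1$. Let $G$ be $P(\varpi y)$ divided by the largest possible power of $\varpi$. Its coefficients tend to zero, and the case $m=1$ applies to its reduction $\bar G$. For $\gamma\in k$ let $\delta_\gamma$ be the order of vanishing of $\bar G$ at $\gamma$, and choose a lift $\tilde\gamma\in\Oc$. Apply the inductive hypothesis to $G(\tilde\gamma+y)$ and to those of the points $c_i/\varpi-\tilde\gamma$ that lie in $\varpi\Oc$. Summing over $\gamma$ gives
\[\sum_i\deg P_i\leq\sum_\gamma\delta_\gamma\leq\deg\bar G\leq\delta.\]
If equality holds throughout then $\bar G$ is a constant multiple of $\ell\prod_\gamma(y-\gamma)^{\delta_\gamma}$. Its lowest coefficient at each $\gamma$ is then a multiple of $\ell$, and we conclude by induction.
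\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Suppose that the residue field $k$ of $\Oc$ is obstructed. Then there is $A\in M_3(\Oc[y])$ of trace zero that is not a commutator modulo $(\varpi,y)^N$, for some $N$.
\end{proposition}

\begin{proof}
Take $H$ and $Q_j=H+tA_{j,1}+t^2A_{j,2}$ as in Definition~\ref{def:obstructed}. Let $\Oc_j/\Oc$ be the unramified extension with residue field $k_j$, and embed all of these in a finite unramified Galois extension $\Oc'$. Choose lifts of trace zero $\tilde H$ over $\Oc$ and $\tilde A_{j,1},\tilde A_{j,2}$ over $\Oc_j$. Choose $c_j\in\varpi\Oc_j$ such that the images of the $c_j$ under all the $\Oc$-embeddings $\Oc_j\to\Oc'$ are distinct; for instance, let $c_j$ be $\varpi^j$ times a unit that lifts a primitive element of $k_j$.

Enlarge the list of data $(k_j,Q_j,\tilde A_{j,1},\tilde A_{j,2},c_j)$ by adding its images under these embeddings, and index the result by $1\leq i\leq M$. Take $m\geq1$ such that the $c_i$ are distinct modulo $\varpi^m$, and put
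\[A=\prod_{i=1}^M(y-c_i)^2\left(\tilde H+\sum_{i=1}^M\left(\frac{\varpi^m}{y-c_i}\tilde A_{i,1}+\frac{\varpi^{2m}}{(y-c_i)^2}\tilde A_{i,2}\right)\right).\]
This is Galois invariant, so lies in $M_3(\Oc[y])$, and it has trace zero. It has the following two properties.
\begin{enumerate}
\item The lowest term of $A\bmod\varpi$ is $Hy^{2M}$.
\item For each $i$, the reduction of $A(c_i+\varpi^mz)$ is a nonzero constant multiple of $Q_i^*(z)=z^2H+zA_{i,1}+A_{i,2}$.
\end{enumerate}
For the second, note that $\varpi^m/(c_i-c_{i'})$ is divisible by $\varpi$ when $i'\neq i$. If $N$ is large, both properties hold for every matrix congruent to $A$ modulo $(\varpi,y)^N$. It is therefore enough to show that no commutator $[X,Y]$ over $\Oc[[y]]$ has them.

Suppose that one does, and let $\omega=X\wedge Y$. By (1), $\omega\bmod\varpi$ is nonzero, and its lowest term is $\ell y^\delta$ with $\delta\leq2M$. The Pl\"ucker relations hold for $\ell$, so $\ell=X_0\wedge Y_0$ with $X_0,Y_0\in M_3(k)$. Let $\omega_i$ be the reduction of $\omega(c_i+\varpi^mz)$. It is defined over $k_i$. By (2) it is $Q_i^*$-isotropic, and $\beta(\omega_i)$ is a constant multiple (possibly zero) of $Q_i^*$.

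As $Q_i$ is anisotropic, the plane of $\omega_i$ contains no nonzero element of $\gf(k_i)$. Hence $\deg\omega_i\geq2$ by Lemma~\ref{lem:split}. Lemma~\ref{lem:discs}, applied over $\Oc'$, now shows that $\delta=2M$ and that each $\omega_i$ has degree two, with leading coefficient a multiple of $\ell$. Since $\delta=2M$, property (1) gives $[X_0,Y_0]=H$. By Lemma~\ref{lem:split}, after multiplying $\omega_i$ by an element of $k_i^\times$ we may write
\[\omega_i=(zX_0+X_1)\wedge(zY_0+Y_1)\]
with $X_1,Y_1\in M_3(k_i)$. Comparing leading coefficients gives $\beta(\omega_i)=Q_i^*$. So $(X_0,Y_0)$ extends along $Q_i$ over $k_i$ for every $i$, a contradiction.
\end{proof}

\section{Obstructed fields}\label{sec:fields}

\subsection{Cyclic quadratics}

Let $\kappa$ be a field. We call a pair $h,b\in\kappa^3$ \emph{admissible} over $\kappa$ if:
\begin{enumerate}
\item[(a)] $h_1+h_2+h_3=0$ and $h_1h_2h_3\neq0$;
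\item[(b)] the equations $\sum b_i\xi_i=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1=0$ have no nonzero solution in $\kappa^3$;
\item[(c)] $h_ib_j\neq-1$ for all $i,j$.
\end{enumerate}
Condition (b) implies that all $b_i$ are nonzero. Eliminating $\xi_3$, we see that it is equivalent to the anisotropy of the binary form
\begin{equation}\label{eq:binary}
b_1\xi_1^2+(b_1+b_2-b_3)\xi_1\xi_2+b_2\xi_2^2.
\end{equation}
We always write $H=\diag(h_1,h_2,h_3)$.

\begin{lemma}\label{lem:iso}
Let $(h,b)$ be admissible over $\kappa$. Let $\pi\in\kappa^\times$ and let $a,a'\in\kappa^3$ satisfy $a_ia_i'=\pi b_i$ for all $i$. Put $Q=H+te(a)+t^2f(a')$.
\begin{enumerate}
\item A diagonal $H$-isotropic matrix is scalar.
\item A matrix over $\kappa$ with zero diagonal that is isotropic for $e(a)$ and $f(a')$ is zero.
\item If the cubic form $\det(s_0H+s_1e(a)+s_2f(a'))$ has no nontrivial zero over $\kappa$, then $Q$ is anisotropic.
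\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be such a matrix. Every polynomial in $Z$ is a combination of $1,Z,Z^2$, and so is orthogonal to $H$ for the trace form. If $Z$ is not scalar then some $E_{ii}$ is a polynomial in $Z$, contradicting $h_i\neq0$.

(2) Write the matrix as $Z=e(x)+f(y)$. We have
\[\tr(Zf(a'))=\sum a_i'x_i,\qquad \tr(Z^2e(a))=\sum a_ix_{i+1}x_{i+2}.\]
So $\xi_i=x_i/a_i$ solves the equations of (b), and $x=0$. The other two conditions say the same of $\xi_i=y_i/a_i'$.

(3) Suppose that $Z$ is nonscalar and isotropic for the three coefficients. If $Z$ is not regular, we may assume that $Z=vw$ for a column $v$ and a row $w$. Then $Hv$, $e(a)v$ and $f(a')v$ lie in $\ker w$ and are linearly dependent, which gives a zero of the cubic form. If $Z$ is regular, then the three-dimensional algebra $\kappa[Z]$ is orthogonal to the coefficients, so all of its elements are isotropic. Their diagonals lie in the two-dimensional space orthogonal to $h$. Some nonzero element therefore has zero diagonal, contradicting (2).
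\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that $h$ satisfies \textup{(a)}. Let $\omega\neq0$ be an $H$-isotropic bivector that is a weight vector for $T$, with $\beta(\omega)\in\kappa H$. Then $\beta(\omega)=0$, and the plane of $\omega$ is spanned by the two off-diagonal matrix units in one row or in one column.
\end{lemma}

\begin{proof}
The plane is spanned by weight vectors. By Lemma~\ref{lem:iso}(1), whose proof uses only (a), these are multiples of off-diagonal matrix units. Their commutator is a singular multiple of $H$, so is zero. Two distinct off-diagonal matrix units of size three commute only if they share a row or a column.
\end{proof}

We will use the following family. For an integer $j$ let $(n_1,n_2,n_3)=(1+j,\,3j,\,-4j)$, and for a nonzero scalar $\pi$ put
\[Q_{j,\pi}(t)=H+t\sum_i\pi^{n_i}E_{i,i+1}+t^2\sum_ib_i\pi^{1-n_i}E_{i+1,i}.\]
For this quadratic, the cubic form of Lemma~\ref{lem:iso}(3) is
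\begin{equation}\label{eq:cubic}
h_1h_2h_3s_0^3+\pi s_1^3+\pi^2b_1b_2b_3s_2^3-\pi\Big(\sum_ib_ih_{i+2}\Big)s_0s_1s_2.
\end{equation}
Let $\lambda_j$ be the cocharacter of $T$ with $\langle\alpha_i,\lambda_j\rangle=3n_i-1$. If $\rho^3=\pi$, then
\begin{equation}\label{eq:twist}
Q_{j,\pi}(t)=\lambda_j(\rho)\cdot Q^\circ(\rho t),\qquad\text{where } Q^\circ(t)=H+tC+t^2f(b).
\end{equation}

\subsection{Valued fields}\label{sec:valued}

Let $K$ be a field with a discrete valuation $\val:K^\times\to\QQ$ and residue field $\kappa$. Let $\pi\in K$ satisfy $\val(\pi)=1\notin3\val(K^\times)$. Let $h,b$ be triples in the valuation ring, with $\sum h_i=0$, whose reductions are admissible over $\kappa$.

Suppose that $X_0,Y_0\in M_3(K)$ and $[X_0,Y_0]=H$. Write $X_0\wedge Y_0=\sum_\chi\omega_\chi$ as a sum of weight vectors for $T$, and let $\val(\omega_\chi)$ be the least valuation of a coordinate of $\omega_\chi$. We say that $j$ is \emph{generic} for $(X_0,Y_0)$ if the minimum of
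\[\val(\omega_\chi)-\tfrac13\langle\chi,\lambda_j\rangle\]
is attained at only one $\chi$.

\begin{lemma}\label{lem:twelve}
At most twelve integers are not generic for $(X_0,Y_0)$.
\end{lemma}

\begin{proof}
There are thirteen weights in $\bigwedge^2\gf$, namely $0$, the $\pm\alpha_i$, and the $\alpha_i-\alpha_{i'}$ with $i\ne i'$. The corresponding affine functions of $j$ have the distinct slopes $0,\pm1,\pm2,\pm3,\pm4,\pm5,\pm7$. So their minimum has at most twelve break points, and elsewhere it is attained only once.
\end{proof}

\begin{proposition}\label{prop:local}
If $j$ is generic for $(X_0,Y_0)$, then $(X_0,Y_0)$ does not extend along $Q_{j,\pi}$ over $K$.
\end{proposition}

\begin{proof}
Suppose that it does, and put $\omega(t)=(X_0+tX_1)\wedge(Y_0+tY_1)$. The extension $K(\rho)$, where $\rho^3=\pi$, is totally ramified of degree three. By \eqref{eq:twist}, the bivector
\[\omega'(t)=\lambda_j(\rho)^{-1}\cdot\omega(t/\rho)\]
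is $Q^\circ$-isotropic and has $\beta(\omega')=Q^\circ$. Scale it so that the least valuation of a coefficient is zero, and let $\bar\omega\in\bigwedge^2\gf(\kappa[t])$ be its reduction. From now on $h,b,H$ and $Q^\circ$ denote their images over $\kappa$. Then $\bar\omega$ is $Q^\circ$-isotropic and $\beta(\bar\omega)=\sigma Q^\circ$ for some $\sigma\in\kappa$.

Define a $\ZZ/3$-grading by giving $E_{ab}$ grade $b-a$ and $t$ grade $-1$. In $\omega'$, the coefficient of a basis monomial of grade $d$ lies in $\rho^dK$. Nonzero coefficients of different grades therefore have different valuations, and so $\bar\omega$ is homogeneous. It follows that the constant vectors in its plane form a graded subspace. This subspace is zero by parts (1) and (2) of Lemma~\ref{lem:iso}, and so Lemma~\ref{lem:split} applies to $\bar\omega$.

In particular $\bar\omega(0)\neq0$. As $j$ is generic, $\bar\omega(0)$ is a weight vector for $T$. By Lemma~\ref{lem:fixed}, $\sigma=0$ and the plane of $\bar\omega(0)$ comes from a row or a column. Cyclic permutations of the indices, and the anti-automorphism $E_{ab}\mapsto E_{-b,-a}$, preserve the grading and change $Q^\circ$ only by permuting the $h_i$ and the $b_i$. So we may assume that this plane is spanned by $E_{12}$ and $E_{13}$.

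The vectors of degree at most one in the plane of $\bar\omega$ form a graded space, on which evaluation at $t=0$ is an isomorphism onto $\langle E_{12},E_{13}\rangle$. It thus has a basis
\[X=E_{12}+tf(y),\qquad Y=E_{13}+t\diag(d_1,d_2,d_3).\]
The equation $[X,Y]=0$ says that
\[y_1=0,\qquad y_2=d_2-d_1,\qquad y_2(d_2-d_3)=0,\qquad y_3(d_3-d_1)=0,\]
and the equations $\tr(XQ^\circ)=\tr(YQ^\circ)=0$ say that
\[b_1+y_2+y_3=0,\qquad 1+\sum h_id_i=0.\]
By the last of these, the $d_i$ are not all equal. If $y_2=0$ then $d_1=d_2\neq d_3$, so $y_3=0$ and $b_1=0$, which is false. Hence $d_2=d_3\neq d_1$, so that $y_3=0$ and $d_1-d_2=b_1$. The last equation now reads $1+h_1b_1=0$, contrary to (c).
\end{proof}

\begin{corollary}\label{cor:valued}
Let $k$ be a field with a discrete valuation whose residue field has an admissible pair. Then $k$ is obstructed. In particular, every infinite finitely generated field is obstructed.
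\end{corollary}

\begin{proof}
Lift the pair so that $\sum h_i=0$, and let $\pi$ be a uniformiser. The lifted pair is admissible over $k$. At a nonzero point of $k^3$, the nonzero ones among the first three terms of \eqref{eq:cubic} have distinct valuations. The valuation of the fourth term is at least the mean of the three, and so exceeds their minimum. Thus \eqref{eq:cubic} has no nontrivial zero, and each $Q_{j,\pi}$ is anisotropic by Lemma~\ref{lem:iso}(3). By Lemma~\ref{lem:twelve} and Proposition~\ref{prop:local}, the quadratics $Q_{1,\pi},\dots,Q_{13,\pi}$ satisfy Definition~\ref{def:obstructed}, with every $k_j$ equal to $k$.

An infinite finitely generated field has a discrete valuation whose residue field $\kappa$ is finitely generated and has more than ten elements. Choose an irreducible polynomial $z^2+c_1z+c_0$ over $\kappa$ and put $b=(1,c_0,1-c_1+c_0)$. Then \eqref{eq:binary} is anisotropic. Choose any $h$ satisfying (a); all but at most nine of its nonzero multiples satisfy (c).
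\end{proof}

\subsection{Finite fields}\label{sec:finite}

Our aim in this section is the following result.

\begin{proposition}\label{prop:finite}
Every finite field $k$ of characteristic at least $5$ is obstructed.
\end{proposition}

Take $h=(1,1,-2)$. There are only finitely many pairs over $k$ with $[X_0,Y_0]=H$. We fix one, and must find a finite extension $k'/k$ and an anisotropic quadratic over $k'$, with constant term $H$, along which it does not extend over $k'$.

We need \eqref{eq:cubic} to be a norm form, and so we consider the triples
\[b(u)=\left(\tfrac12(1+u)^3,\ u^3,\ 1\right).\]
These satisfy $b_i(u)h_{i+2}=\theta_i^3$, where $\theta=(-1-u,u,1)$. As $\sum\theta_i=0$, we have $\sum\theta_i^3=3\theta_1\theta_2\theta_3$. So for $b=\epsilon b(u)$, with $\epsilon$ a scalar, the form \eqref{eq:cubic} is
\begin{equation}\label{eq:norm}
-2\left(s_0^3+\nu s_1^3+\nu^2s^3-3\nu s_0s_1s\right),\qquad \nu=-\pi/2,\quad s=\epsilon\theta_1\theta_2\theta_3s_2.
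\end{equation}
The bracket is the norm of $s_0+s_1\nu^{1/3}+s\nu^{2/3}$. The discriminant of \eqref{eq:binary} is
\begin{equation}\label{eq:disc}
\tfrac14\epsilon^2(u-1)^2\left((u-1)^4-12u^2\right).
\end{equation}
The quartic factor is squarefree: its factors $(u-1)^2\mp2\sqrt3\,u$ are coprime, and the product of their discriminants is $-48$.

In order to specialise, we need the set of extensions of $(X_0,Y_0)$ to be finite. For $\gamma\in T$ let $W(\gamma,u)=\gamma\cdot\langle H,C,f(b(u))\rangle$. Call a geometric point $(\gamma,u)$ of $T\times\mathbb{A}^1$ \emph{bad} if there is a nonzero $(X_1,Y_1)\in\gf^2$ such that
\begin{equation}\label{eq:infinity}
[X_1,Y_1]=0,\qquad [X_0,Y_1]+[X_1,Y_0]=0,
\end{equation}
and every linear combination of $X_1$ and $Y_1$ is isotropic for every element of $W(\gamma,u)$. These conditions are homogeneous in $(X_1,Y_1)$, so the bad points form a closed set.

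\begin{lemma}\label{lem:finite}
Let $Q$ be a quadratic over an algebraically closed extension of $k$, with $Q(0)=H$, whose coefficients span $W(\gamma,u)$. If $(\gamma,u)$ is not bad, then only finitely many $(X_1,Y_1)\in\gf^2$ satisfy $[X_0+tX_1,Y_0+tY_1]=Q(t)$.
\end{lemma}

\begin{proof}
On the affine variety of solutions, the left hand sides of \eqref{eq:infinity} are constant. Moreover, for each linear combination $Z_0+tZ_1$ of $X_0+tX_1$ and $Y_0+tY_1$, we have $\tr((Z_0+tZ_1)^dQ(t))=0$ for $d=1,2$. The part of degree $d$ in $Z_1$ of this equation is $t^d\tr(Z_1^dQ(t))=0$. A point at infinity of the projective closure would therefore show that $(\gamma,u)$ is bad. So the variety is both affine and projective, hence finite.
\end{proof}

\begin{lemma}\label{lem:good}
Not every point is bad.
\end{lemma}

\begin{proof}
We work over $\bar k$ and take $u$ to be a primitive cube root of unity, so that $b=b(u)$ has $b_i=1/h_{i+2}$. We show that $(\gamma,u)$ is not bad for general $\gamma$. Let $\Pi\subset\gf$ be the plane spanned by $X_0$ and $Y_0$. Its nonzero elements are regular, since $H$ is invertible while a commutator with a matrix of rank one has rank at most two.

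\emph{Dependent pairs.} Suppose that $X_1$ and $Y_1$ are multiples of one nonscalar $Z$. Then $Z$ commutes with a nonzero element of $\Pi$, and $\bar k[Z]$ is orthogonal to $W(\gamma,u)$. This algebra contains a matrix $vw$ of rank one. A regular matrix commutes with only finitely many rank one matrices up to scaling, so $vw$ lies in a family of dimension at most one that depends only on $\Pi$. As $\dim T=2$, it suffices to show that a given $vw$ is orthogonal to $W(\gamma,u)$ for only finitely many $\gamma$.

If $v$ has only one nonzero entry then $W(\gamma,u)v=\bar k^3$, and orthogonality is impossible; the same goes for $w$. So assume that each has at most one zero entry. With $\gamma_i=\alpha_i(\gamma)$, orthogonality gives
\[\sum_iw_iv_{i+1}\gamma_i=0,\qquad\sum_ib_iw_{i+1}v_i\gamma_i^{-1}=0,\qquad\gamma_1\gamma_2\gamma_3=1.\]
If no entry vanishes, the first two equations define a line and a smooth conic in $\PP^2$. Otherwise each has one or two nonzero terms, and there is no solution unless both have two. A zero entry removes terms with different indices from the two equations, so they then determine $(\gamma_1:\gamma_2:\gamma_3)$. In all cases there are finitely many $\gamma$.

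\emph{Independent pairs.} Suppose that $X_1$ and $Y_1$ are independent in $\gf$. A commutative subalgebra of $M_3$ has dimension at most three \cite{Jac}, so $\cf=\gamma^{-1}\cdot\langle1,X_1,Y_1\rangle$ is a commutative algebra. It is orthogonal to $W(1,u)$. We claim that $\cf$ is $\bar k[CH^{-1}]$ or $\bar k[H^{-1}C]$.

Since $f(b)=CH^{-1}C$, we have $W(1,u)=\bar k[CH^{-1}]H$. The matrix $CH^{-1}$ has three distinct eigenvalues. Let $v_1,v_2,v_3$ now denote its eigenvectors, let $\phi_i$ be the dual basis, and put $\psi_i=\phi_iH$. Then $W(1,u)$ is spanned by the $v_i\psi_i$. All diagonal entries of the projectors $v_i\phi_i$ are $1/3$, and $H=1-3E_{33}$. It follows that $\psi_i(v_{i'})=0$ if and only if $i=i'$.

Orthogonality says that $\cf v_i\subset\ker\psi_i$. So, for each $i$, either $v_i$ or $\psi_i$ is a common eigenvector of $\cf$. If this holds for all the $v_i$, or for all the $\psi_i$, then the claim follows. Otherwise, after renumbering and perhaps passing to the dual space, it holds for $v_1$, $v_2$ and $\psi_3$. As $\psi_3(v_1)$ and $\psi_3(v_2)$ are nonzero, $\cf$ acts on all three by the same character. Counting dimensions, the kernel of this character is $\{v\phi_3:\psi_3(v)=0\}$. It contains $v_3\phi_3$, and also $v'\phi_3$ for some nonzero $v'\in\ker\phi_3$. These do not commute, and the claim is proved.

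For either of these two algebras, every standard basis vector is a cyclic vector. The map
\[\Pi'\otimes(\cf/\bar k)\to M_3(\bar k),\qquad Y\otimes Z\mapsto[Y,Z]\]
is therefore injective when $\Pi'=\langle E_{12},E_{13}\rangle$. Indeed, if $[E_{12},Z]+[E_{13},Z']=0$, then the last two rows show that the first basis vector is an eigenvector of $Z$ and $Z'$, so these are scalar. The same applies to the planes coming from the other rows and, by transposition, from the columns. The closure of the $T$-orbit of $\Pi$ in the Grassmannian contains a $T$-fixed point, and by Lemma~\ref{lem:fixed} this is one of these six planes. Hence the map is injective for $\Pi'=\gamma^{-1}\cdot\Pi$ with $\gamma$ general. For such $\gamma$ the second equation of \eqref{eq:infinity} cannot hold.
\end{proof}

We use the Chebotarev density theorem in the following form (see \cite[Section~6.4]{FJ}). Let $E/\FF_q(\pi)$ be a finite Galois extension of a rational function field, and let $g$ be in its Galois group. As $r$ tends to infinity through the integers for which $g$ acts on the constant field of $E$ as the $q^r$-power map, the number of unramified points $\pi_0\in\FF_{q^r}$ whose Frobenius over $\FF_{q^r}$ is conjugate to $g$ tends to infinity.

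\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Lemma~\ref{lem:good}, for all but finitely many $u$ the bad points form a proper closed subset of $T\times\{u\}$. Choose a large finite extension $\FF_q$ of $k$ with $q\equiv1\bmod3$. By the Hasse--Weil bound, we may choose such a $u\in\FF_q$ for which \eqref{eq:disc} is a nonsquare. Then choose $\epsilon\in\FF_q^\times$ such that $b=\epsilon b(u)$ satisfies (c). The pair $(h,b)$ is admissible over every extension of $\FF_q$ of odd degree.

Let $F=\FF_q(\pi)$, with the $\pi$-adic valuation. The cocharacters $\lambda_j$ have distinct images, and a proper closed subset of $T$ contains only finitely many one-dimensional subtori. So we may fix $j$ that is generic for $(X_0,Y_0)$ and such that $(\lambda_j(\pi^{1/3}),u)$ is not bad. Let $\Zc$ be the scheme over $\FF_q[\pi^{\pm1}]$ of pairs $(X_1,Y_1)\in\gf^2$ with $[X_0+tX_1,Y_0+tY_1]=Q_{j,\pi}(t)$. By \eqref{eq:twist} and Lemma~\ref{lem:finite}, $\Zc(\bar F)$ is finite. Choose a finite Galois extension $E/F$, containing $(-\pi/2)^{1/3}$, through whose group the Galois action on $\Zc(\bar F)$ factors.

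Let $D\supset I$ be a decomposition group and inertia group at $\pi=0$. A Sylow $3$-subgroup of $I$ is cyclic; let $\iota$ generate one. By the Frattini argument, some Frobenius element $\Phi\in D$ normalises $\langle\iota\rangle$. It acts on this group by the $q$th power, an automorphism whose order is a power of $3$. Choose an odd $r_0$ such that the order of $\Phi^{r_0}$ is a power of $2$. Then $\Phi^{r_0}$ commutes with $\iota$, and both are powers of
\[g=\Phi^{r_0}\iota.\]
In particular $g$ acts nontrivially on the ramified cyclic cubic extension $F((-\pi/2)^{1/3})$.

We claim that $g$ fixes no point of $\Zc(\bar F)$. The fixed field of $g$ in the completion of $E$ has odd residue degree, and ramification index prime to $3$, over $\FF_q((\pi))$. The same is true of its finite purely inseparable extensions. A fixed point would be defined over one of these, contradicting Proposition~\ref{prop:local}.

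Over a nonempty open subset of the $\pi$-line, $\Zc$ is universally homeomorphic to a finite \'etale scheme. So, for $\pi_0\in\FF_{q^r}$ outside a fixed finite set, the $\FF_{q^r}$-points of the fibre $\Zc_{\pi_0}$ correspond to the fixed points of Frobenius on $\Zc(\bar F)$. Take $r$ large and congruent to $r_0$ modulo $2[E:F]$, put $k'=\FF_{q^r}$, and choose such a $\pi_0\in k'^\times$ with Frobenius conjugate to $g$. Then $(X_0,Y_0)$ does not extend along $Q_{j,\pi_0}$ over $k'$. Moreover $-\pi_0/2$ is not a cube in $k'$, so \eqref{eq:norm} has no nontrivial zero. Since $r$ is odd, Lemma~\ref{lem:iso}(3) shows that $Q_{j,\pi_0}$ is anisotropic.
\end{proof}

\section{Matrices that are not commutators}

\begin{theorem}\label{thm:main}
Let $R$ be $\ZZ[y]$, or let $R$ be a ring of dimension at least two that is finitely generated over $\ZZ[1/6]$ or over an infinite finitely generated field. Then some matrix of trace zero in $M_3(R)$ is not a commutator.
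\end{theorem}

\begin{proof}
A matrix of trace zero over a quotient of $R$ lifts to one over $R$, and the lift is not a commutator if the original is not. So we may assume that $R$ is a domain of dimension two. For the same reason, and by Proposition~\ref{prop:glue}, it is enough to find a maximal ideal $\mf$ at which the completion of $R$ is $\Oc[[y]]$, with $\Oc$ a complete discrete valuation ring whose residue field is obstructed.

If $R=\ZZ[y]$, take $\mf=(5,y)$. If $R$ contains a field, take any closed point of the regular locus and apply Cohen's structure theorem. In the remaining case $R$ is generically smooth of relative dimension one over $\ZZ[1/6]$, and we take a closed point of the smooth locus; then $\Oc$ is a ring of Witt vectors. In each case $R/\mf$ is either infinite and finitely generated, or finite of characteristic at least $5$. It is obstructed by Corollary~\ref{cor:valued} or Proposition~\ref{prop:finite}.
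\end{proof}

\begin{remark}
The pair $h=(1,1,-2)$, $b=(1,1,1)$ is admissible over $\FF_5$. Take $k=\QQ$ and $\pi=5$ in Corollary~\ref{cor:valued}, and then take $\Oc=\QQ[[x]]$, $c_j=jx$ and $m=2$ in the proof of Proposition~\ref{prop:glue}. The result is the matrix \eqref{eq:example}. The same argument shows that it is not a commutator even over $\QQ_5[[x,y]]$.
\end{remark}

\begin{theorem}\label{thm:three}
Let $R$ be a noetherian ring of dimension at least three and let $n\geq2$. Then some matrix of trace zero in $M_n(R)$ is not a commutator.
\end{theorem}

\begin{proof}
Let $\mf$ be a maximal ideal of height at least three, and choose $z\in\mf\setminus\mf^2$. The image $\bar\mf$ of $\mf$ in $R/(z)$ has height at least two, so the dimension of $\bar\mf^d/\bar\mf^{d+1}$ tends to infinity with $d$. Choose $d\geq2$ and $a_1,\dots,a_{n^2-2}\in\mf^d$ with linearly independent images in this space. In any relation $c_0z+\sum c_ia_i=0$ we have $c_i\in\mf$ for $i\geq1$, by reducing modulo $z$. We also have $c_0\in\mf$, since $z\notin\mf^2$.

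Let $A$ be a matrix of trace zero whose entries other than $A_{nn}$ are $z$ and the $a_i$, in some order. Suppose that $A=[X,Y]$. Subtracting scalars, we may assume that $X_{nn}=Y_{nn}=0$. Then $\tr(XA)=0$ is a relation as above, whose coefficients are the remaining entries of $X$. So all entries of $X$ lie in $\mf$, and likewise those of $Y$. This gives $z\in\mf^2$, a contradiction.
\end{proof}

\end{document}
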